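\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\II}{\mathbb I}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\str}{\mathfrak{str}}
\newcommand{\B}{\mathcal B}
\newcommand{\Ila}{\mathcal I_\lambda}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bfip}[1]{\langle #1\rangle_{\mathcal B}}
\DeclareMathOperator{\TKK}{TKK}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
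\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Superunitary Schr\"odinger and Fock models]{Superunitary Schr\"odinger and Fock models for $D(2,1;\alpha)$ and for arbitrary unital Jordan superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbier and Claerebout constructed a Schr\"odinger model, a Fock model and a Segal-Bargmann transform for two representations of $D(2,1;\alpha)$, and later obtained superunitarity for $\alpha<0$. We treat every finite-dimensional real unital Jordan superalgebra and every finite-dimensional simple module of its structure algebra. We give a necessary and sufficient condition for the two models to integrate to a superunitary representation in the sense of de Goursac and Michel. Whenever it holds, the form on the Schr\"odinger model is given by a Riesz superdistribution and the Segal-Bargmann transform is a unitary integral transform with an entire kernel. For $D(2,1;\alpha)$ the condition holds for all real $\alpha$ and all real characters, and we compute these objects explicitly.
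\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Euclidean Jordan algebras give two descriptions of the unitary highest weight representations of a Hermitian Lie group of tube type. The Schr\"odinger model consists of square integrable functions on a symmetric cone or on part of its boundary \cite{VR,HN}. The Fock model consists of holomorphic functions, and a Segal-Bargmann transform with a Bessel kernel connects the two. This picture was established in \cite{HKMO} for minimal representations and in \cite{Mo} for all representations of scalar type.

Many Lie supergroups have no non-trivial unitary representations in the usual sense \cite{NS}. De Goursac and Michel \cite{dGM} therefore introduced superunitary representations, for which the invariant form may be indefinite. The super version of the above picture has so far been built one example at a time, starting from the Bessel operators of \cite{BCo}. Orthosymplectic minimal representations are studied in \cite{BF,BCD} and the metaplectic representation in \cite{Cl}. For $D(2,1;\alpha)$, Barbier and Claerebout \cite{BC1} construct both models and an intertwiner for two characters: $\lambda=\alpha$ with $\alpha\notin\N$, and $\lambda=1$ with $\alpha^{-1}\notin\N$. Their form on the Schr\"odinger model is transported from the Fock model, so that the intertwiner is unitary by definition. In \cite{BC2} they pass to the group and obtain superunitarity for $\alpha<0$. In \cite{BC3} they formulate the construction for characters of the structure algebra of any unital Jordan superalgebra, without deciding in general when the result is superunitary.

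In this paper we decide this question. Let $J$ be a finite-dimensional real unital Jordan superalgebra and let $\n$ be the smallest ideal of $J_\oa$ with a Euclidean quotient. Every finite-dimensional simple module $(\lambda,E)$ of the structure algebra gives an irreducible Fock model $F_\lambda$ and an isomorphic Schr\"odinger model $W_\lambda$ of $\TKK(J)$. Our main result, Theorem \ref{ThMain}, is the following.
\begin{quote}\itshape
The models $F_\lambda$ and $W_\lambda$ integrate to a superunitary representation of the simply connected Lie supergroup if and only if $E$ is Hermitian and $\n$ acts nilpotently on $F_\lambda$. In that case the form on $W_\lambda$ is given by a tempered superdistribution on a cone, and the Segal-Bargmann transform is a unitary integral transform with an entire kernel.
\end{quote}
Here Hermitian means that $E$ carries a suitable invariant form (Definition \ref{DefAdm}). If $J_\oa$ is Euclidean, the condition on $\n$ is empty. For $D(2,1;\alpha)$ we thus obtain all real $\alpha$, all real characters and also vector-valued models. This includes the models of \cite{BC1} with $\alpha>0$.

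The same method shows that, for a linear semisimple underlying group, every Harish-Chandra supermodule with a non-degenerate invariant form is superunitary (Theorem \ref{ThHC}). It is remarked in \cite{BC3,Cl} that the orthosymplectic minimal representation does not seem to be superunitary. Our two theorems show that, for the connected supergroup, it is superunitary in the cases described in Remark \ref{RemOSp}.

Several ingredients have known prototypes. The algebraic intertwiner is a factorised form of the one in \cite{BC1,BC3}, and our integral formula has the shape of those in \cite{HKMO,Mo,BCD}. Vector-valued Riesz distributions are studied in \cite{HN}, and Riesz superdistributions for the general linear supergroup in \cite{AS}. Fr\'echet globalisations of Harish-Chandra supermodules are due to Alldridge \cite{Al}. To obtain a Hilbert superspace we use the classical idea of taking the midpoint between a Hilbert norm and its dual, through a form of the Heinz inequality \cite{He}. For norms on Harish-Chandra modules and their duals, see \cite{BK,BGKKS}.

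\subsection{Contents}
Section \ref{SecTKK} recalls the TKK construction and isolates the Euclidean part of $J$. Section \ref{SecModels} defines the two models and the intertwiner. In Section \ref{SecFock} we introduce the Bessel-Fischer product and prove that its reproducing kernel converges (Theorem \ref{ThKernel}). In Section \ref{SecSB} we construct the Riesz superdistribution (Theorem \ref{ThRiesz}) and prove unitarity and the integral formula (Theorem \ref{ThSB}). Section \ref{SecSUR} contains the results at group level. Section \ref{SecD} gives closed formulas and branching laws for $D(2,1;\alpha)$.

\subsection{Notations}
We put $\N=\{0,1,2,\ldots\}$, write $\imath$ for the imaginary unit and $(s)_m=s(s+1)\cdots(s+m-1)$. The parity of a homogeneous vector is $|v|$. Modules are complex and $\mathbb Z_2$-graded, and $S(V)$ is the supersymmetric algebra of $V_\C$. A \textbf{form} is even, linear in the first argument and superhermitian, that is, $\ip{u,v}=(-1)^{|u||v|}\overline{\ip{v,u}}$. It is \textbf{invariant} under a real Lie superalgebra if $\ip{Xu,v}=-(-1)^{|X||u|}\ip{u,Xv}$ for all its elements $X$. For $s\in\C$, the Riesz distribution $r_s(t)=t_+^{s-1}/\Gamma(s)$ on $\R$ is supported in $[0,\infty)$ and has Laplace transform $y^{-s}$. The constant $C$ may change from line to line.

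\section{The TKK algebra of a Jordan superalgebra}\label{SecTKK}

\subsection{Definition}
Throughout, $J$ is a finite-dimensional real Jordan superalgebra with product $a\circ b=L_ab$ and unit $e$. With the conventions of \cite{BC1}, put $\str(J)=\{L_a\mid a\in J\}\oplus\Der(J)$ and
\[
\g=\TKK(J)=J^-\oplus\str(J)\oplus J^+ .
\]
The copies $J^\pm$ of $J$ are abelian, and for $a,b\in J$ and $D\in\Der(J)$ we have
\[
[L_a,b^\pm]=\pm(a\circ b)^\pm,\qquad [D,b^\pm]=(Db)^\pm,\qquad [a^+,b^-]=2L_{a\circ b}+2[L_a,L_b].
\]
The elements $e^+$, $h:=2L_e$ and $e^-$ form an $\mf{sl}(2)$-triple. We will use the subalgebra $\mf k=\{a^--a^++D\}$ and the automorphisms
\[
\theta(a^-+L_b+D+c^+)=c^--L_b+D+a^+,\qquad \delta_t(a^-+X+c^+)=ta^-+X+t^{-1}c^+,
\]
where $X\in\str(J)$.

\subsection{The Euclidean part}
A real Jordan algebra is \textbf{Euclidean} if it has an associative inner product. We use \cite{FK} for the standard facts about such algebras. Let $\n\subset J_\oa$ be the preimage of the sum of the non-Euclidean simple ideals of $J_\oa/\operatorname{rad}(J_\oa)$. This is the smallest ideal with a Euclidean quotient, so it is stable under automorphisms and derivations of $J_\oa$. By the Wedderburn principal theorem \cite{Pe}, the radical has a complementary subalgebra. Hence we can fix a decomposition
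\[
J_\oa=V\oplus\n,\qquad e=e_V+e',
\]
where $V$ is a Euclidean subalgebra, possibly zero, with unit $e_V$. Let $\Omega\subset V$ be its symmetric cone and put
\[
\Omega^*=\{x\in J_\oa^*\mid x(\n)=0,\ x\geq0\text{ on }\Omega\}.
\]
We identify $V^*$ with the annihilator of $\n$. All derivations of $V$ are inner, and $\TKK(V)$ is semisimple with Cartan involution $\vartheta=\theta\delta_{-1}$.

\begin{lemma}\label{LemS}
Put $\mf s_0=[V^+,V^-]$. Restriction to $V$ is an isomorphism from the subalgebra $\mf s=V^-\oplus\mf s_0\oplus V^+$ of $\g$ onto $\TKK(V)$. Moreover, $[e'^+,V^-]=0$.
\end{lemma}

\begin{proof}
The space $\mf s_0$ is spanned by the $L_a$ and $[L_a,L_b]$ with $a,b\in V$, so restriction is a surjective homomorphism. Its kernel consists of derivations vanishing on $V$, and is therefore central in $\mf s$. Since $\mf s$ is perfect and $\TKK(V)$ is semisimple, the kernel is zero. For $a\in V$ we have $e'\circ a=0$, so $[e'^+,a^-]=-2[L_{e_V},L_a]$. This element lies in the kernel.
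\end{proof}

\begin{lemma}\label{LemCone}
Let $\Gamma\subset GL(J_\oa)$ be generated by the $\exp(L_b)$, $b\in J_\oa$. If $x\in J_\oa^*$ is non-negative on $\Gamma e$, then $x(\n)=0$.
\end{lemma}

\begin{proof}
Let $\mc K$ be the closed convex cone generated by $\Gamma e$. The subspace $\mf l=\mc K\cap-\mc K$ is $\Gamma$-stable, hence an ideal, and $x(\mf l)=0$. It suffices to show that $J_\oa/\mf l$ is Euclidean.

In this quotient, all exponentials $\exp(a)=\exp(L_a)e$ lie in a closed convex cone without lines. So if $e+tb$ is an exponential for all large $|t|$, then $b=0$. This applies when $b$ is nilpotent, and also when $b$ is the unit of a factor $\C$ of some subalgebra $\R[a]$. Thus every $\R[a]$ is a product of copies of $\R$, and $a=\sum t_ib_i$ with real $t_i$ and non-zero orthogonal idempotents $b_i$. The eigenvalues of $L_{b_i}$ lie in $\{0,\frac12,1\}$ and include $1$. Hence $\Tr L_{a\circ a}=\sum t_i^2\Tr L_{b_i}>0$ for $a\ne0$, so the associative bilinear form $\Tr L_{a\circ b}$ is positive definite.
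\end{proof}

\section{Two polynomial realisations}\label{SecModels}

\subsection{The Bessel operators}
Let $(\lambda,E)$ be a finite-dimensional simple $\str(J)$-module. The central element $h$ acts on it by a scalar $\lambda(h)$. Let $J^+$ act on $E$ by zero and let $\tau$ be the induced representation of $\g_\C$ on
\[
M=S(J)\otimes E=\bigoplus_{k\in\N}M_k .
\]
We view $M$ as the space of $E$-valued superpolynomials on $J^*$, graded by degree, and write $p(0)\in E$ for the constant term of $p$. In particular every $a\in J$ is a linear function. The linear function $e$ is denoted by $\tr$.

The operator $\tau(a^-)$ is multiplication by $a$. For $X\in\str(J)$, the operator $\tau(X)$ is the sum of a linear vector field and $\lambda(X)$. The \textbf{Bessel operators} $\B(a):=-\tau(a^+)$ are supercommuting differential operators of order at most two which lower the degree by one. If $\lambda$ is a character vanishing on $\Der(J)$, they are the Bessel operators of \cite{BCo,BC1}. All these operators also act on \textbf{superfunctions}, by which we mean smooth functions on $J_\oa^*$ with values in $S(J_\ob)\otimes E$.

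Since $\tau(h)=\lambda(h)-2k$ on $M_k$, every submodule is graded by degree, and a proper one meets $E$ trivially. Hence $M$ has a largest proper submodule $\Ila$.

\subsection{The Fock and Schr\"odinger representations}
Let $c=\exp(\frac\imath2\ad e^-)\exp(\imath\ad e^+)$ be the Cayley transform and put $\gamma=\delta_{-2\imath}c$. Expanding the exponentials gives $\gamma(D)=D$ and
\begin{equation}\label{EqGamma}
\gamma(a^-+a^+)=\imath(a^+-a^-),\qquad\gamma(2L_a)=a^-+a^+,\qquad\gamma(a^--a^+)=2\imath L_a .
\end{equation}

\begin{Def}
Put $\psi=\exp(-2\tr)$. The \textbf{Fock model} is $F_\lambda=M/\Ila=\bigoplus_kF_{\lambda,k}$ with the action $\rho=\tau\circ\gamma$. The \textbf{Schr\"odinger model} is $W_\lambda=M\psi/\Ila\psi$ with the action $\pi=\tau\circ\delta_{-2\imath}$.
\end{Def}

Thus $\pi(a^-)=-2\imath a$, $\pi(a^+)=-\frac\imath2\B(a)$ and $\rho=\pi\circ c$, as in \cite{BC1}.

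\begin{Prop}[Intertwining property]\label{PropT}
The map
\[
(Tp)(x)=\psi(x)\,\big(\exp(-\B(e))p\big)(4x)
\]
induces an isomorphism $T\colon F_\lambda\to W_\lambda$ of simple $\g$-modules.
\end{Prop}

\begin{proof}
The operator $\B(e)$ is locally nilpotent, so $T$ maps $M$ bijectively onto $M\psi$ and $\Ila$ onto $\Ila\psi$. Conjugating by its three factors in turn, we get
\[
T\tau(X)T^{-1}=\tau\big(\exp(-2\ad e^-)\,\delta_4\exp(\ad e^+)X\big).
\]
The automorphism on the right equals $\exp(\frac12\ad e^+)\exp(-\ad e^-)$, because in $SL(2,\C)$
\[
\begin{pmatrix}1&0\\-2&1\end{pmatrix}\begin{pmatrix}\frac12&0\\0&2\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}=\begin{pmatrix}1&\frac12\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
Since $\gamma=\exp(\ad e^-)\exp(-\frac12\ad e^+)\delta_{-2\imath}$, it follows that $T\rho(X)=\pi(X)T$.
\end{proof}

We call $\SB:=T^{-1}$ the \textbf{Segal-Bargmann transform}. The operator $\pi_\lambda(C)^{-1}$ of \cite{BC1} is $2^{-\lambda(h)}T$.

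\section{The Fock space and its reproducing kernel}\label{SecFock}

\subsection{The Bessel-Fischer product}

\begin{Def}\label{DefAdm}
The module $E$ is \textbf{Hermitian} if it has a non-degenerate form with
\[
\ip{\lambda(X)\varepsilon,\varepsilon'}_E=-(-1)^{|X||\varepsilon|}\ip{\varepsilon,\lambda(\theta X)\varepsilon'}_E\qquad(X\in\str(J)).
\]
We call $\lambda$ \textbf{admissible} if $E$ is Hermitian and multiplication by every $a\in\n$ is nilpotent on $F_\lambda$.
\end{Def}

By \eqref{EqGamma}, the displayed condition says that the form is invariant under $\rho(\mf k)$. The next result is the usual construction of the Shapovalov form.

\begin{Prop}\label{PropBF}
If $E$ is Hermitian, its form extends uniquely to a form on $M$ such that the $M_k$ are orthogonal and
\begin{equation}\label{EqBF}
\bfip{\tau(X)p,q}=-(-1)^{|X||p|}\bfip{p,\tau(\theta X)q}\qquad(X\in\g).
\end{equation}
Its radical is $\Ila$, and the induced form on $F_\lambda$ is invariant under $\rho(\g)$.
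\end{Prop}

\begin{proof}
The antilinear functionals on $M$ form a $\g$-module under $(X\phi)(q)=-(-1)^{|X||\phi|}\phi(\tau(\theta X)q)$. The map sending $\varepsilon\in E$ to $q\mapsto\ip{\varepsilon,q(0)}_E$ commutes with $\str(J)\oplus J^+$, so it extends to a $\g$-morphism on $M$. This gives a sesquilinear pairing satisfying \eqref{EqBF}. In particular
\begin{equation}\label{EqAdj}
\bfip{ap,q}=(-1)^{|a||p|}\bfip{p,\B(a)q}\qquad(a\in J).
\end{equation}
By induction on the degree, \eqref{EqAdj} gives the orthogonality and the uniqueness, and shows that $\bfip{M,\Ila}=0$. The pairing $(-1)^{|p||q|}\overline{\bfip{q,p}}$ has the same defining properties, so the two agree. The radical is a proper submodule and hence equals $\Ila$. Finally, \eqref{EqGamma} shows $\theta(\overline{\gamma X})=\gamma X$ for $X\in\g$, which gives the invariance.
\end{proof}

We call this form the \textbf{Bessel-Fischer product}. For $E=\C$ it is $p(\B)\bar q\,|_{z=0}$.

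\subsection{Reproducing kernel}
Let $\lambda$ be admissible and put $N=S(\n\oplus J_\ob)\otimes E$, so that $M=S(V)\otimes N$. There is an $n_0$ such that the homogeneous elements of $N$ of degree greater than $n_0$ lie in $\Ila$. Let $N'$ be the part of $N$ of degree at most $n_0$. Then $M'=S(V)\otimes N'$ maps onto $F_\lambda$.

We regard a tensor $\II=\sum_i\bar p_i\otimes q_i\in\overline{M'}\otimes M'$ as a polynomial $\II(x,z)$ on $V_\C^*\times V_\C^*$ with values in the finite-dimensional space $\overline{N'}\otimes N'$. We pair with it in the first variable: $\bfip{p,\II}:=\sum_i\bfip{p,p_i}q_i$.

\begin{theorem}[Reproducing kernel]\label{ThKernel}
Let $\lambda$ be admissible. There are $\II_k\in\overline{M'_k}\otimes M'_k$ such that $\bfip{p,\II_k}\equiv p\bmod\Ila$ for all $p\in M_k$, and
\begin{equation}\label{EqGrowth}
\|\II_k(x,z)\|\leq \frac{C^{k+1}(1+\|x\|)^k(1+\|z\|)^k}{(k!)^2}.
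\end{equation}
In particular, $\II_\lambda=\sum_k\II_k$ is entire and bounded by $C\exp\big(C\sqrt{(1+\|x\|)(1+\|z\|)}\big)$.
\end{theorem}

\begin{proof}
For each $k$ a reproducing tensor exists, since the form on $F_{\lambda,k}$ is non-degenerate. The point is to choose these tensors so that \eqref{EqGrowth} holds. If $V=0$, then $M'$ is finite-dimensional and there is nothing to prove.

Let $\kappa$ be the Killing form of $\mf s$. Choose orthonormal bases $(a_i^-)$ of $V^-$ and $(X_r)$ of $\mf s_0$ for the inner product $-\kappa(\cdot,\vartheta\,\cdot)$, with $X_1$ proportional to $L_{e_V}$. Give $S(V)$ the Fischer inner product, for which multiplication by $a_i$ is adjoint to $\partial_i=\partial/\partial a_i$. In degree at most $k$ these operators have norm at most $\sqrt{k+1}$. Give $N'$ any inner product for which the degrees are orthogonal. We study the operator
\[
\mc C=\sum_ia_i\B(a_i).
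\]

Let $\tau_0$, $\B_0$ and $\mc C_0$ be the analogues of $\tau$, $\B$ and $\mc C$ for the $\mf s$-module $S(V)$ induced from the trivial character. The Casimir element of $\mf s$ vanishes on this module, and $\tau_0(X_r)^*=\tau_0(-\vartheta X_r)$. Therefore
\[
2\mc C_0=\sum_r\tau_0(X_r)\tau_0(X_r)^*+\sum_i\tau_0([a_i^+,a_i^-]).
\]
In degree $j$ the term $r=1$ is a fixed positive multiple of $j^2$, and the last sum has norm $O(j)$. So $\re(\mc C_0p,p)\geq(c_0j^2-Cj)\|p\|^2$ for $p\in S^j(V)$, with $c_0>0$.

For $a\in V$, $p\in S(V)$ and $m\in N'$, commuting $a^+$ past $p$ gives
\[
\B(a)(pm)=(\B_0(a)p)m-\sum_j(\partial_jp)\,\tau([a^+,a_j^-])m+p\,\B(a)m.
\]
Here $\tau(\mf s_0)N'\subset N'$ and $\B(a)N'\subset N'+VN'$. Hence $\mc C$ preserves $M'$. Moreover $\mc C-\mc C_0\otimes1$ is a finite sum of terms, each a product of at most two operators $a_i$ or $\partial_i$ tensored with a fixed endomorphism of $N'$. Its norm on $M'_k$ is thus $O(k)$. Only the degrees $k-n_0\leq j\leq k$ of $S(V)$ occur in $M'_k$. It follows that for large $k$ the operator $\mc C$ is invertible on $M'_k$, with $\|\mc C^{-1}\|\leq Ck^{-2}$.

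For such $k$ define
\[
\II_k=(1\otimes\mc C^{-1})\sum_i(a_i\otimes a_i)\,\II_{k-1}.
\]
Since $\mc C$ preserves $\Ila\cap M'_k$, so does its inverse. By \eqref{EqAdj} and induction we get, for $p\in M'_k$,
\[
\bfip{p,\II_k}=\mc C^{-1}\sum_ia_i\bfip{\B(a_i)p,\II_{k-1}}\equiv\mc C^{-1}\mc Cp=p .
\]
This extends to $p\in M_k$ because $M_k\subset M'_k+\Ila$. Furthermore $\|\II_k\|\leq Ck^{-1}\|\II_{k-1}\|$, so $\|\II_k\|\leq C^{k+1}/k!$. Now \eqref{EqGrowth} follows from the inequality $|p(x)|\leq\|p\|\,\|x\|^j/\sqrt{j!}$ for $p\in S^j(V)$, applied in both variables.
\end{proof}

\section{The Segal-Bargmann transform}\label{SecSB}

In this section $\lambda$ is admissible.

\subsection{The Riesz superdistribution}
A \textbf{superdistribution} is a continuous linear map from the Schwartz superfunctions to $E$. If it is supported in $\Omega^*$, a cut-off function extends it to all superfunctions that decrease rapidly, with all derivatives, within distance one of $\Omega^*$. This includes $M\psi^2$.

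We use the following theorem \cite[Section 12]{Vl}. A holomorphic function on the tube $\Omega+\imath V$ is the Laplace transform of a tempered distribution supported in the dual cone if and only if it is bounded by $C(1+\|y\|)^n(1+d(y)^{-n})$ for some $n$. Here $d(y)$ is the distance from $\re y$ to $\partial\Omega$. We may equally take $d(y)$ to be the smallest eigenvalue of $\re y$, and we do so.

\begin{theorem}[Riesz superdistribution]\label{ThRiesz}
There is a unique superdistribution $R_\lambda$ supported in $\Omega^*$ such that
\begin{equation}\label{EqMoments}
R_\lambda(p\psi^2)=\big(\exp(\tfrac14\B(e))p\big)(0)\qquad(p\in M).
\end{equation}
\end{theorem}

\begin{proof}
For $m\in S(J_\ob)\otimes E$, the Laplace transform $y\mapsto R_\lambda(m\exp(-y))$ is analytic on the open cone $\Omega+\n$, and \eqref{EqMoments} prescribes its Taylor series at $4e$. This proves uniqueness.

Let $P$ be the quadratic representation of $V_\C$. Every $y\in\Omega+\imath V$ has an inverse $w=y^{-1}$ in $V_\C$. For $a\in V$ the directional derivatives satisfy
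\[
\partial_aw=-P(w)a,\qquad P(y)^{-1}\partial_aP(y)=[w^+,a^-]\big|_{V_\C}.
\]
The first identity is standard. The second is clear at $y=e_V$, follows on $\Omega$ by equivariance under the structure group, and on the tube by analytic continuation. Lift $y\mapsto P(y/4)$ to the simply connected group with Lie algebra $(\mf s_0)_\C$, using Lemma \ref{LemS}, and apply $\lambda$. We obtain a holomorphic map $\Delta\colon\Omega+\imath V\to GL(E)$ with
\begin{equation}\label{EqDelta}
\Delta(4e_V)=1,\qquad\partial_a\Delta(y)=\Delta(y)\,\lambda([w^+,a^-]).
\end{equation}
For $p\in M$ define
\[
\Phi_y(p)=\Delta(y)\big(\exp(\B(w))\exp(\tfrac14\B(e'))p\big)(0).
\]
This vanishes on $\Ila$, and $\Phi_{4e_V}(p)$ is the right-hand side of \eqref{EqMoments}. By Lemma \ref{LemS}, multiplication by $a\in V$ commutes with $\B(e')$. We also have
\[
\exp(\B(w))\,a=\big(a-\tau([w^+,a^-])+\B(P(w)a)\big)\exp(\B(w)).
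\]
Taking constant terms and comparing with \eqref{EqDelta}, we find
\begin{equation}\label{EqPhi}
\Phi_y(ap)=-\partial_a\Phi_y(p)\qquad(a\in V).
\end{equation}

Next we estimate $\Phi_y$. Writing $y=P((\re y)^{1/2})(e_V+\imath b)$ with $b\in V$ shows that $\|w\|\leq C/d(y)$. Put $t=4+\|y\|$ and join $4e_V$ to $y$ by three segments, passing through $te_V$ and $y+te_V$. The integral of $1/d$ along this path is at most $C(1+\log t+\log(1+t/d(y)))$. By \eqref{EqDelta} and Gronwall's inequality, $\Delta(y)$ satisfies the bound in the theorem quoted above. So does $\Phi_y(p)$, since its other factor is polynomial in $w$.

Let $m$ run through a monomial basis of $N$. Then $\Phi_y(m)$ is the Laplace transform of an $E$-valued tempered distribution $R_m$ on $V^*$, supported in $\Omega^*$. Only finitely many $R_m$ are non-zero, because $m\in\Ila$ in high degree. For a superfunction $\phi$, let $\sum_m\phi_m\,m$ be the Taylor expansion of $\exp(4e')\phi$ in the variables $\n\oplus J_\ob$, with $\phi_m\in C^\infty(V^*)$. Put $R_\lambda(\phi)=\sum_mR_m(\phi_m)$. If $p=\sum_m p_mm$ with $p_m\in S(V)$, then \eqref{EqPhi} gives
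\[
R_\lambda(p\psi^2)=\sum_mR_m\big(p_m\exp(-4e_V)\big)=\sum_mp_m(-\partial)\Phi_y(m)\Big|_{y=4e_V}=\Phi_{4e_V}(p).\qedhere
\]
\end{proof}

\subsection{Unitarity and the integral formula}
For $u\in M\psi$, $q\in S(J)$ and $\varepsilon\in E$ define
\begin{equation}\label{EqW}
\ip{u,q\varepsilon\psi}_W=(-1)^{|q||u|}\ip{R_\lambda(\bar q\psi u),\varepsilon}_E .
\end{equation}
For $E=\C$ this is the $L^2$-type product $\ip{u,v}_W=R_\lambda(u\bar v)$. The formula remains meaningful for smooth $q$ whose derivatives are $O(\exp(C\sqrt{\|x\|}))$.

\begin{theorem}[Unitary property and integral formula]\label{ThSB}
Formula \eqref{EqW} defines a non-degenerate invariant form on $W_\lambda$. For all $u,v\in W_\lambda$ we have
\begin{gather}
\bfip{\SB u,\SB v}=\ip{u,v}_W,\label{EqUnitary}\\
(\SB u)(z)=\exp(-\tr(z))\,\ip{u(x),\psi(x)\II_\lambda(4x,z)}_W.\label{EqIntegral}
\end{gather}
The right-hand side of \eqref{EqIntegral} is entire in $z$, and the equality holds modulo $\Ila$ in every degree.
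\end{theorem}

\begin{proof}
By Propositions \ref{PropT} and \ref{PropBF}, $\beta(u,v)=\bfip{\SB u,\SB v}$ is a non-degenerate invariant form. Invariance under $\pi(a^-)=-2\imath a$ gives $\beta(u,qv)=(-1)^{|q||u|}\beta(\bar qu,v)$ for $q\in S(J)$. Moreover $\SB(\varepsilon\psi)=\varepsilon$, and the constant term of $\SB(p\psi)$ is the right-hand side of \eqref{EqMoments}. Hence $\beta(p\psi,\varepsilon\psi)=\ip{R_\lambda(p\psi^2),\varepsilon}_E$. So $\beta$ is given by \eqref{EqW}, which proves the first claim and \eqref{EqUnitary}.

For $q\in M$ we have $\psi(x)q(4x)=T(\exp(\B(e))q)$. Using \eqref{EqUnitary} and \eqref{EqAdj}, we get
\[
\ip{u,\psi(x)q(4x)}_W=\bfip{\SB u,\exp(\B(e))q}=\bfip{\exp(\tr)\SB u,q}.
\]
Thus $\ip{u,\psi(x)\II_k(4x,z)}_W$ represents the component of degree $k$ of $\exp(\tr)\SB u$. By \eqref{EqGrowth} and the Cauchy estimates, the sum over $k$ may be taken inside $R_\lambda$, locally uniformly in $z$.
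\end{proof}

For characters, $R_\lambda$ can be described without any reference to the Fock model.

\begin{Cor}
If $E=\C$, then $R_\lambda$ is, up to a scalar, the only superdistribution $R$ supported in $\Omega^*$ with $R\circ\pi(X)=-\lambda(X)R$ for all $X\in\str(J)$.
\end{Cor}

\begin{proof}
The operator $\pi(X)-\lambda(X)$ is a real vector field. So the invariance of $\ip{\cdot,\cdot}_W$, applied to $p\psi$ and $\psi$, says that $R_\lambda\circ\pi(X)+\lambda(X)R_\lambda$ vanishes on $M\psi^2$. It is then zero by the uniqueness argument of Theorem \ref{ThRiesz}. Conversely, $\pi(L_a)(p\psi^2)=(\tau(L_a)p+4ap)\psi^2$. Hence the equations determine $R(p\psi^2)$ from $R(\psi^2)$ by induction on the degree of $p$.
\end{proof}

\section{Superunitarity}\label{SecSUR}

\subsection{Definition}
We recall the definitions of \cite{dGM}, for even forms. A \textbf{Hilbert superspace} is a superspace $\mc H$ with a form and an endomorphism $\mc S$ preserving the form, such that $\mc S^4=1$ and $\ip{u,\mc Sv}$ is a complete inner product. Let $(G_0,\g)$ be a Lie supergroup, given as a super Harish-Chandra pair.

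\begin{Def}
A \textbf{superunitary representation} consists of a Hilbert superspace $\mc H$, a strongly continuous representation $\sigma$ of $G_0$ by even bounded operators preserving the form, and a representation $d\sigma$ of $\g$ on the smooth vectors $\mc H^\infty$. We require that $d\sigma$ extends the derivative of $\sigma$, leaves the form invariant and satisfies $\sigma(g)d\sigma(X)\sigma(g)^{-1}=d\sigma(\Ad(g)X)$. A $\g$-module \textbf{integrates} to this representation if it is isomorphic to a $\g$-submodule of $\mc H^\infty$ that is dense in $\mc H$.
\end{Def}

\subsection{An interpolation argument}
The following proposition holds for every Lie supergroup $(G_0,\g)$ with $G_0$ connected. It does not assume that the form is continuous for the given Hilbert norm.

\begin{Prop}\label{PropMid}
Let $(\rho,F)$ be a $\g$-module with a non-degenerate invariant form $\ip{\cdot,\cdot}$ and an inner product $(\cdot,\cdot)_0$. Let $F=\bigoplus_{k\in\N}F_k$, where the $F_k$ are finite-dimensional superspaces whose even and odd parts are all mutually orthogonal for both products. Assume the following.
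\begin{itemize}
\item[(a)] The completion $\mc H_0$ of $F$ carries a strongly continuous representation $\sigma$ of $G_0$ by even operators. The elements of $F$ are smooth vectors on which $d\sigma=\rho|_{\g_\oa}$, and $g\mapsto(\sigma(g)u,v)_0$ is real analytic for $u,v\in F$.
\item[(b)] For each $X\in\g$ there are $C$ and $n$ such that, for all $k$ and $v\in F_k$,
\[
\rho(X)v\in\bigoplus_{l\leq C(k+1)}F_l,\qquad\|\rho(X)v\|_0\leq C(k+1)^n\|v\|_0 .
\]
\item[(c)] Some $Z\in U(\g_{\oa,\C})$ acts on each $F_k$ by the scalar $k$.
\end{itemize}
Then $F$ integrates to a superunitary representation whose form extends $\ip{\cdot,\cdot}$.
\end{Prop}

\begin{proof}
\emph{The Hilbert superspace.} Define $A$ on $F$ by $\ip{u,v}=(Au,v)_0$. It is invertible, preserves each $F_k$, and is symmetric on $F_\oa$ and skew-symmetric on $F_\ob$. Hence $A=\mc S|A|$, where $\mc S$ is unitary, commutes with $|A|$ and satisfies $\mc S^4=1$. For $0\leq t\leq1$ put
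\[
\|v\|_t=\big\||A|^tv\big\|_0,\qquad\mc H_t=\Big\{v\in\prod_kF_k\ \Big|\ \|v\|_t<\infty\Big\}.
\]
The inner product of $\mc H:=\mc H_{1/2}$ is $\ip{u,\mc Sv}$, so $\mc H$ is a Hilbert superspace. Note that $\|v\|_{1/2}^2\leq\|v\|_0\|v\|_1$, and that the form pairs $F$ with $\prod_kF_k$.

Let $Y,Y'$ be bounded operators on $\mc H_0$ with $\ip{Yu,v}=\ip{u,Y'v}$ for $u,v\in F$. We claim that
\begin{equation}\label{EqHeinz}
\|Yu\|_t\leq\|Y\|_0^{1-t}\,\|Y'\|_0^{t}\,\|u\|_t\qquad(u\in F).
\end{equation}
For $u,v\in F$, the function $f(\zeta)=(Y|A|^{-\zeta}u,|A|^{\bar\zeta}v)_0$ is a finite sum of exponentials and is bounded on $0\leq\re\zeta\leq1$. For $\re\zeta=0$ we have $|f(\zeta)|\leq\|Y\|_0\|u\|_0\|v\|_0$. For $\zeta=1+\imath s$, put $u'=|A|^{-\zeta}u$ and $v'=\mc S|A|^{-\imath s}v$. Then
\[
f(\zeta)=\ip{Yu',v'}=\ip{u',Y'v'}=(Au',Y'v')_0,
\]
so $|f(\zeta)|\leq\|Y'\|_0\|u\|_0\|v\|_0$. The three lines theorem, applied with $|A|^tu$ in place of $u$, gives \eqref{EqHeinz}.

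\emph{The group action.} For $u,v\in F$ we have $\ip{\sigma(g)u,v}=\ip{u,\sigma(g^{-1})v}$. Indeed, both sides are analytic in $g$ and have the same Taylor series along every one-parameter subgroup. By \eqref{EqHeinz}, $\sigma(g)|_F$ extends to a bounded operator on each $\mc H_t$, with norm locally bounded in $g$. The truncations of a vector in $\mc H_0\cap\mc H_1$ converge to it in $\mc H_0$, $\mc H_1$ and $\mc H$. So the three extensions agree on $\mc H_0\cap\mc H_1$ and preserve this space. The group law holds there, and hence on $\mc H$ by density. The identity above also extends to $\mc H$, so $\sigma(g)$ preserves the form. For $v\in F$ we have
\[
\|\sigma(g)v-v\|_{1/2}^2\leq\|\sigma(g)v-v\|_0\,\|\sigma(g)v-v\|_1\longrightarrow0\qquad(g\to1).
\]
Thus $\sigma$ is strongly continuous on $\mc H$.

\emph{The smooth vectors.} For $v\in F$ and $X\in\g_\oa$, the identity
\[
\sigma(\exp tX)v-v=\int_0^t\sigma(\exp sX)\rho(X)v\,ds
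\]
holds in $\mc H_0$, hence componentwise, hence in $\mc H$. So $F\subset\mc H^\infty$, with the correct derived action. Let $\pr_k$ be the projection onto $F_k$. For homogeneous $X\in\g$, apply \eqref{EqHeinz} to $Y=\pr_l\rho(X)\pr_k$. Here $Y'$ is $\pr_k\rho(X)\pr_l$, up to a sign on each parity. This shows that (b) also holds for $\|\cdot\|_{1/2}$, with a larger $n$. Therefore each $\rho(X)$ extends continuously to the Fr\'echet space of those $v\in\mc H$ for which $\|\pr_kv\|_{1/2}$ decreases rapidly.

This space is contained in $\mc H^\infty$, since the generators of $\sigma$ are closed. Conversely, for $v\in\mc H^\infty$, pairing with $F_k$ gives $\pr_kd\sigma(Z)^nv=k^n\pr_kv$. So the two Fr\'echet spaces coincide. As $F$ is dense in them, the extended operators form a representation of $\g$ leaving the form invariant. Finally, for $X\in\g$, $X'\in\g_\oa$ and $v\in\mc H^\infty$, the function
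\[
t\mapsto\sigma(\exp(-tX'))\,\rho(\Ad(\exp tX')X)\,\sigma(\exp tX')v
\]
has derivative zero. This gives the required equivariance.
\end{proof}

\subsection{A holomorphic realisation}
We return to $\g=\TKK(J)$, and let $G_0$ be the simply connected Lie group with Lie algebra $\g_\oa$.

\begin{lemma}\label{LemBergman}
If $\lambda$ is admissible, then $F_\lambda=\bigoplus_kF_{\lambda,k}$ with the Bessel-Fischer product has an inner product satisfying the hypotheses of Proposition \ref{PropMid}.
\end{lemma}

\begin{proof}
By \eqref{EqGamma}, $\rho(e^--e^+)$ acts on $F_{\lambda,k}$ by $\imath(\lambda(h)-2k)$. This gives (c).

Let $F'=S(\n)\sum_{k\leq\dim J_\ob}F_{\lambda,k}$. This space is finite-dimensional, it is stable under $\tau(\n^-\oplus\str(J)_\oa\oplus J_\oa^+)$, and $F_\lambda=S(V)F'$. By \eqref{EqBF}, $\tau$ makes the finite-dimensional space $U=F_\lambda/F'^\perp$ a module for
\[
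\mf q=(J_\oa^-\oplus\str(J)_\oa\oplus\n^+)_\C,\qquad\text{where }\ \g_{\oa,\C}=\mf q\oplus V_\C^+ .
\]
Let $\pr\colon F_\lambda\to U$ be the quotient map. To $v\in F_\lambda$ we attach the $U$-valued polynomial
\[
\phi_v(w)=\pr\big(\exp(-\B(w))v\big)\qquad(w\in V_\C).
\]
If $\phi_v=0$, then $v$ is orthogonal to $S(V)F'$, so $v=0$.

Give $U$ an inner product for which degrees and parities are orthogonal. Let $\mc D\subset V_\C$ be the open unit ball of the spectral norm, and let $\mc A$ be the Bergman space of square integrable holomorphic functions $\mc D\to U$. Put $(u,v)_0=(\phi_u,\phi_v)_{\mc A}$. Since $\mc D$ is convex and circular, $\mc A$ is the Hilbert sum of its subspaces of fixed total degree, that is, degree in $w$ plus degree in $U$. For $v\in F_{\lambda,k}$ the total degree of $\phi_v$ is $k$. This gives the required orthogonality.

To prove (b), let $X\in\g_\C$. The function $X(w)=\exp(\ad w^+)X$ is polynomial, and
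\begin{equation}\label{EqXw}
\phi_{\tau(X)v}(w)=\pr\big(\tau(X(w))\exp(-\B(w))v\big).
\end{equation}
For fixed $X'\in\g_\C$, each coordinate of $\pr\circ\,\tau(X')$ is given by pairing with an element of $F_\lambda=S(V)F'$. By \eqref{EqAdj} we can therefore write $\pr\circ\,\tau(X')=\sum_jC_j\circ\pr\circ\,p_j(\B)$ with $C_j\in\End(U)$ and $p_j\in S(V)$. Now $\pr(p_j(\B)\exp(-\B(w))v)=p_j(-\partial)\phi_v(w)$. So $X$ acts on the $\phi_v$ as a differential operator with polynomial coefficients. On homogeneous polynomials of degree $j\geq2$ a partial derivative has norm $O(j)$ in $\mc A$, by the Cauchy formula on $(1-\frac1j)\mc D$ and homogeneity. As $\tau(X)$ changes the degree by at most one, (b) follows.

It remains to prove (a). Let $G_\C$ be the simply connected group with Lie algebra $\g_{\oa,\C}$, let $Q$ be its connected subgroup with Lie algebra $\mf q$, and integrate $\gamma$ to a homomorphism $G_0\to G_\C$. The projection $J_\oa\to V$ induces a surjection $\g_\oa\to\TKK(V)$ compatible with $\gamma$. Under it, $\mf q$ is the preimage of the parabolic subalgebra $(V^-\oplus\str(V))_\C$. By \eqref{EqGamma}, the image of $\gamma(\g_\oa)$ is
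\[
\{w^-+\bar w^++\imath L_a+D\mid w\in V_\C,\ a\in V,\ D\in\Der(V)\},
\]
which is the Lie algebra of the automorphism group of the bounded symmetric domain $\mc D$. The Harish-Chandra realisation \cite[Chapter II]{Sa} identifies $\mc D$ with an orbit in $Q\backslash G_\C$ whose closure lies in the open cell $V_\C$. In other words, $G_0$ acts from the right on $\overline{\mc D}$, preserving $\mc D$, and
\[
q(w,g):=\exp(w^+)\,\gamma(g)\exp(-(w\cdot g)^+)\in Q .
\]
Both $w\cdot g$ and $q(w,g)$ are real analytic near $\overline{\mc D}\times G_0$ and holomorphic in $w$. Since $\overline{\mc D}\times G_0$ is simply connected, the cocycle $q$ lifts to the universal cover of $Q$, which acts on $U$. Hence
\[
(\sigma(g)\phi)(w)=q(w,g)\,\phi(w\cdot g)
\]
is a representation of $G_0$ on $\mc A$ by even operators. By compactness of $\overline{\mc D}$ it is locally bounded and the polynomials are smooth vectors, so it is strongly continuous.

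Let $X\in\g_\oa$ and split $(\gamma X)(w)=X'(w)+b(w)^+$ with $X'(w)\in\mf q$ and $b(w)\in V_\C$. Differentiating the definition of $q$ gives $d\sigma(X)\phi=X'(w)\phi+\partial_{b(w)}\phi$. By \eqref{EqXw}, this shows that $d\sigma(X)\phi_v=\phi_{\rho(X)v}$. For polynomials $\phi,\phi'$, the product $(\sigma(g)\phi,\phi')_{\mc A}$ is a finite combination of Taylor coefficients of $\sigma(g)\phi$ at $0$, so it is analytic in $g$. If $\phi=\phi_v$ and $\phi'$ is orthogonal to all $\phi_u$, it vanishes to infinite order at $g=1$, and hence identically. Such polynomials $\phi'$ are dense in the orthogonal complement of $\{\phi_u\}$, because that space is graded. So the closure of $\{\phi_u\}$ is $\sigma$-invariant, and (a) holds.
\end{proof}

\subsection{The criterion}

\begin{theorem}[Superunitarity]\label{ThMain}
Let $J$ be a finite-dimensional real unital Jordan superalgebra and $(\lambda,E)$ a finite-dimensional simple $\str(J)$-module. The following are equivalent.
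\begin{itemize}
\item[(1)] The module $F_\lambda\cong W_\lambda$ integrates to a superunitary representation of $(G_0,\g)$.
\item[(2)] The module $E$ is Hermitian and multiplication by every $a\in\n$ is nilpotent on $F_\lambda$.
\end{itemize}
In this case the forms can be taken to extend the Bessel-Fischer product and the product \eqref{EqW}, and the integral transform \eqref{EqIntegral} extends to a superunitary equivalence between the completions.
\end{theorem}

\begin{proof}
Assume (2). Then (1) follows from Proposition \ref{PropMid} and Lemma \ref{LemBergman}. The last statement follows from Theorem \ref{ThSB} if we complete $W_\lambda$ using $T\mc ST^{-1}$.

Now assume (1). The form of $\mc H$ is non-degenerate on the dense subspace $F_\lambda$. The skew-symmetric operator $\rho(e^--e^+)$ acts on $F_{\lambda,k}$ by $\imath(\lambda(h)-2k)$. Hence $\lambda(h)$ is real and the $F_{\lambda,k}$ are orthogonal. So the form is non-degenerate and $\mf k$-invariant on $F_{\lambda,0}=E$, which means that $E$ is Hermitian.

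For the nilpotency we regard $W_\lambda$ as a subspace of $\mc H^\infty$ and put $\sigma_a=\sigma(\exp a^-)$ for $a\in J_\oa$. Since $\Ad(\exp sh)a^-=\exp(-2s)a^-$ and $\|\sigma(\exp sh)\|\leq C\exp(C|s|)$, there is an $n\in\N$ with
\begin{equation}\label{EqPoly}
\|\sigma_a\|\leq C(1+\|a\|)^n .
\end{equation}
For a Schwartz function $\phi(x)=\int\hat\phi(a)\exp(-2\imath x(a))\,da$ on $J_\oa^*$, put $\sigma[\phi]=\int\hat\phi(a)\sigma_a\,da$. This is an operator-valued tempered distribution. Conjugating by $\sigma(\exp L_b)$, we see that its support $\Sigma$ is stable under the dual action of the group $\Gamma$ of Lemma \ref{LemCone}.

We claim that $x(e)\geq0$ on $\Sigma$. Let $u\in M_k\psi$ and $v\in M_l\psi$, and put $m(t)=\ip{\sigma_{te}u,v}$. We have
\[
\pi(h)u=\big(\lambda(h)-2k+2\imath\pi(e^-)\big)u,
\]
and similarly for $v$. Pairing the identity $\sigma_{te}\,d\sigma(h)u=d\sigma(h+2te^-)\sigma_{te}u$ with $v$ therefore gives
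\[
(\lambda(h)-2k)m+2\imath m'=-(\lambda(h)-2l)m-2\imath m'+2tm' .
\]
With $s=k+l-\lambda(h)$, the solution is
\[
m(t)=m(0)\big(1+\tfrac{\imath t}2\big)^{-s}=m(0)\,4^s\int\exp(-2\imath t\xi-4\xi)\,r_s(\xi)\,d\xi .
\]
As $r_s$ is supported in $[0,\infty)$ and $W_\lambda$ is dense, the operator $\int\hat\chi(t)\sigma_{te}\,dt$ vanishes for every $\chi\in C_c^\infty((-\infty,0))$. If $\phi$ has compact support in $\{x(e)<0\}$, choose such a $\chi$ with $\phi(x)=\chi(x(e))\phi(x)$. Then $\sigma[\phi]=\big(\int\hat\chi(t)\sigma_{te}\,dt\big)\sigma[\phi]=0$. This proves the claim.

By $\Gamma$-invariance and Lemma \ref{LemCone}, every $a\in\n$ vanishes on $\Sigma$. For $u,v\in W_\lambda$, the tempered distribution $\phi\mapsto\ip{\sigma[\phi]u,v}$ has finite order, so a power of the linear function $a$ annihilates it. Thus $t\mapsto\ip{\sigma_{ta}u,v}$ is a polynomial, of degree at most $n$ by \eqref{EqPoly}. Differentiating $n+1$ times gives $\ip{a^{n+1}u,v}=0$. Hence $a^{n+1}W_\lambda=0$, that is, $a^{n+1}M\subset\Ila$.
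\end{proof}

\begin{Remark}
The nilpotency does not follow from the Hermitian condition. Take $J=\R e\oplus\R a$ with $a\circ a=0$, and a real character with $\lambda(L_a)\neq0$. Then $\B(e)a^k=-2k\lambda(L_a)a^{k-1}$, so no power of $a$ lies in $\Ila$. This $F_\lambda$ has a non-degenerate invariant form but is not superunitary.
\end{Remark}

\subsection{Harish-Chandra supermodules}
Let now $(G_0,\g)$ be any Lie supergroup with $G_0$ connected, linear and semisimple, and let $K\subset G_0$ be maximal compact. A \textbf{Harish-Chandra supermodule} is a finitely generated $(\g,K)$-module with finite $K$-multiplicities \cite{Al}.

\begin{theorem}\label{ThHC}
A Harish-Chandra supermodule $F$ integrates to a superunitary representation if and only if it has a non-degenerate invariant form.
\end{theorem}

\begin{proof}
Necessity is clear by density. For the converse we use the following results of Harish-Chandra, Casselman and Wallach, for which we refer to \cite{BK}. Every Harish-Chandra module of $G_0$ is the space of $K$-finite vectors of a Hilbert representation on which $K$ acts unitarily, and these vectors are analytic. The topology on the smooth vectors of such a representation is defined by the Sobolev norms of $K$. Every morphism of Harish-Chandra modules extends continuously to the smooth vectors.

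By the Poincar\'e-Birkhoff-Witt theorem, $F_\oa$ and $F_\ob$ are Harish-Chandra modules of $G_0$. Let $\mc H_0$ be the orthogonal sum of Hilbert representations for them as above. Choose an invariant inner product on the Lie algebra of $K$ whose Laplace operator $Z$ has eigenvalues in $\N$, and let $F_k$ be its eigenspace for the eigenvalue $k$. Then the orthogonality and conditions (a) and (c) of Proposition \ref{PropMid} hold. The action $\g\otimes F\to F$ is a morphism of Harish-Chandra modules, so it extends continuously to $\g\otimes\mc H_0^\infty\to\mc H_0^\infty$. This gives the norm estimate in (b). The rest of (b) holds because tensoring with $\g$ changes highest weights of $K$ by a bounded amount.
\end{proof}

\begin{Remark}\label{RemOSp}
Theorem \ref{ThHC} applies to the minimal representation of the identity component of $OSp(p,q|2n)$, for all parameters for which \cite{BF} provides a Harish-Chandra supermodule with a non-degenerate invariant form. For $\mf{osp}(m,2|2n)$ the Jordan superalgebra has a Euclidean even part. So Theorem \ref{ThMain} applies to every real character, and in particular to the Fock model of \cite{BCD} whenever that model is irreducible.
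\end{Remark}

\section{The Lie superalgebra $D(2,1;\alpha)$}\label{SecD}

Let $\alpha\in\R$ and $J=D_\alpha$. This Jordan superalgebra has a basis of orthogonal idempotents $e_1,e_2$ and odd elements $\xi,\eta$, with $e_i\circ\xi=\frac12\xi$, $e_i\circ\eta=\frac12\eta$ and $\xi\circ\eta=e_1+\alpha e_2$. We denote the corresponding variables by $z_1,\ldots,z_4$ or $x_1,\ldots,x_4$. Here $\n=0$ and $\g=D(2,1;\alpha)$ with $\g_\oa=\mf{sl}(2,\R)^3$. As in \cite{BC1}, the coroots of the three factors are $H_1\in\Der(J)$, $H_2=2L_{e_1}$ and $H_3=2L_{e_2}$. We write $\epsilon_1,\epsilon_2,\epsilon_3$ for the dual basis and take $2\epsilon_i$ and $\epsilon_2\pm\epsilon_1\pm\epsilon_3$ as the positive roots. The group $G_0$ is again simply connected.

\begin{Cor}\label{CorD}
Let $\alpha\in\R$, $n\in\N$ and $s,t\in\C$. The simple $D(2,1;\alpha)$-module of highest weight $n\epsilon_1+s\epsilon_2+t\epsilon_3$ for the action $\tau$ is of the form $F_\lambda$. With the action $\rho$, it integrates to a superunitary representation if and only if $s$ and $t$ are real.
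\end{Cor}

\begin{proof}
The operator $\ad(H_2-H_3)$ defines a three grading of $\str(J)$, which $\theta$ reverses. Its middle part is $\mf{sl}(2,\R)\oplus\R H_2\oplus\R H_3$ and its outer parts are odd. The relevant $E$ is thus the simple quotient of a finite-dimensional module, induced from an $(n+1)$-dimensional module of the middle part. The latter has a non-degenerate $\mf{sl}(2,\R)$-invariant form. If $s,t$ are real, the construction of Proposition \ref{PropBF} extends this form and shows that $E$ is Hermitian. Conversely, if $E$ is Hermitian, the spectra of $H_2$ and $H_3$ are stable under conjugation. They lie in $s+\mathbb Z$ and $t+\mathbb Z$, so $s,t$ are real. Now apply Theorem \ref{ThMain}.
\end{proof}

\subsection{The Fock space}
The characters of $\str(D_\alpha)$ are given by
\[
\lambda(H_2)=-\mu,\qquad\lambda(H_3)=-\nu,\qquad\mu=\alpha\nu .
\]
For $\alpha\ne0$ the number called $\lambda$ in \cite{BC1} is $-\mu$, so the two cases studied there are $\nu=-1$ and $\mu=-1$. For $\nu=0$ the module $F_\lambda$ is trivial. From now on $\nu\in\R\setminus\{0\}$. By \cite[Section 4]{BC1}, the Bessel operators are
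\begin{align*}
\B_1&=(\mu+z_1\partial_1+z_3\partial_3+z_4\partial_4)\partial_1-2\alpha z_2\partial_3\partial_4,\\
\B_2&=(\nu+z_2\partial_2+z_3\partial_3+z_4\partial_4)\partial_2-2z_1\partial_3\partial_4,\\
\B_3&=2(\mu+z_1\partial_1+\alpha z_2\partial_2+(1+\alpha)z_3\partial_3)\partial_4+z_3\partial_1\partial_2,\\
\B_4&=-2(\mu+z_1\partial_1+\alpha z_2\partial_2+(1+\alpha)z_4\partial_4)\partial_3+z_4\partial_1\partial_2 .
\end{align*}
Put
\[
\omega=z_3z_4-\tfrac2\nu z_1z_2,\qquad c_1=2\mu,\qquad c_2=-4\alpha(\mu+1)(\nu+1).
\]

\begin{Prop}\label{PropNorms}
The elements $z_1^mz_2^nv$ with $m,n\in\N$ and $v\in\{1,z_3,z_4,\omega\}$ form a basis of $M$. With $u=z_1^mz_2^n$, all Bessel-Fischer products between them vanish except possibly
\begin{align*}
\bfip{u,u}&=m!\,n!\,(\mu)_m(\nu)_n,\\
\bfip{uz_3,uz_4}=-\bfip{uz_4,uz_3}&=c_1\,m!\,n!\,(\mu+1)_m(\nu+1)_n,\\
\bfip{u\omega,u\omega}&=c_2\,m!\,n!\,(\mu+2)_m(\nu+2)_n .
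\end{align*}
\end{Prop}

\begin{proof}
Each of the four vectors $v$ is killed by $\B_1$ and $\B_2$. If $v$ has degree $d$, then $\B_1(z_1^mz_2^nv)=m(\mu+d+m-1)z_1^{m-1}z_2^nv$, and similarly for $\B_2$. By \eqref{EqAdj} this reduces the claim to $m=n=0$. That case follows from $\B_3z_3=\B_4z_4=0$, $\B_3z_4=2\mu$ and $\B_4\omega=-\frac2\nu(\mu+1)(\nu+1)z_4$.
\end{proof}

So $\Ila$ is spanned by the basis elements whose listed product vanishes. Let $L(s)$ be the simple $\mf{sl}(2)$-module of highest weight $-s$. Under $\tau(\g_\oa)$ we obtain
\[
F_\lambda\cong\big(\C\boxtimes L(\mu)\boxtimes L(\nu)\big)\oplus\big(\C^2\boxtimes L(\mu+1)\boxtimes L(\nu+1)\big)\oplus\big(\C\boxtimes L(\mu+2)\boxtimes L(\nu+2)\big),
\]
where the second summand is absent if $c_1=0$ and the third if $c_2=0$. In particular, the Gelfand-Kirillov dimension of $F_\lambda$ is the number of entries of $(\mu,\nu)$ outside $-\N$. For character formulae in the category $\mc O$ of $D(2,1;\alpha)$, see \cite{CW}.

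We can also identify the Hilbert norm. Replace $z_3,z_4$ by $z_3\pm\imath z_4$ in the basis and discard the elements of $\Ila$. This gives an orthogonal basis of $F_\lambda$. In Lemma \ref{LemBergman}, choose the inner product on $U$ so that the images of these elements are orthogonal. Since $\mc D$ is the bidisc, the basis is then orthogonal for $(\cdot,\cdot)_0$ as well, so $A$ is diagonal. Hence it is an orthogonal basis of $\mc H$, with $\|b\|^2=|\bfip{b,b}|$ for each basis element $b$.

For $\nu=-1$ this is exactly the Fock space of \cite{BC2}, which therefore carries a superunitary representation for $\alpha>0$ too. The elements $\exp(2\pi(e_j^--e_j^+))$ act by $\exp(-2\pi\imath\mu)$ and $\exp(-2\pi\imath\nu)$. So a cover of $SL(2,\R)^3$ is needed unless $\mu$ and $\nu$ are integers.

\subsection{The $\mf k$-types}
Let $\alpha\neq0$. For $m,n\in\N$ let $\mc P_{m,n}$ be spanned by $z_1^mz_2^nz_3$, $z_1^mz_2^nz_4$, $p_{m+1,n}$ and $q_{m,n+1}$, where
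\[
p_{m,n}=z_1^mz_2^n+\tfrac n2z_1^{m-1}z_2^{n-1}z_3z_4,\qquad q_{m,n}=z_1^mz_2^n+\tfrac m{2\alpha}z_1^{m-1}z_2^{n-1}z_3z_4 .
\]
The decomposition of $S(D_\alpha)$ under the structure algebra is known for generic $\alpha$, see \cite{SSS}. We record its consequence for $F_\lambda$. For $\nu=-1$ or $\mu=-1$, the hypothesis below is that of \cite{BC1}.

\begin{Prop}[Decomposition of $F_\lambda$]
Suppose that $(\mu)_m(\nu)_n=0$ for all positive integers $m,n$ with $m=\alpha n$. Then $F_\lambda$ is the direct sum of $\C$ and those $\mc P_{m,n}$ with $(\mu+1)_m(\nu+1)_n\neq0$. These are pairwise inequivalent simple $\mf k$-modules.
\end{Prop}

\begin{proof}
We have $\rho(\mf k_\C)=\tau(\str(J)_\C)$. Its even part is spanned by $\tau(H_2)$, $\tau(H_3)$ and the $\mf{sl}(2)$ acting on $z_3,z_4$. Its odd part is generated under this $\mf{sl}(2)$ by $Q_1=z_3\partial_2+2z_1\partial_4$ and $Q_2=z_3\partial_1+2\alpha z_2\partial_4$. With $u=z_1^mz_2^n$ we have
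\begin{align*}
Q_1(uz_4)&=2p_{m+1,n},&Q_1q_{m,n+1}&=(n+1-m/\alpha)\,uz_3,\\
Q_2(uz_4)&=2\alpha q_{m,n+1},&Q_2p_{m+1,n}&=(m+1-\alpha n)\,uz_3,
\end{align*}
and the other values on the four spanning vectors are zero. So $\mc P_{m,n}$ is a submodule generated by $uz_4$, and it lies in $\Ila$ exactly when $(\mu+1)_m(\nu+1)_n=0$. Otherwise the hypothesis makes both coefficients on the right non-zero, and $\mc P_{m,n}$ is simple. The odd weights distinguish these modules. They span $F_\lambda$ together with $\C$: for $m,n\geq1$, the span of $z_1^mz_2^n$ and $z_1^{m-1}z_2^{n-1}z_3z_4$ has the basis $p_{m,n},q_{m,n}$ if $m\neq\alpha n$, and lies in $\Ila$ otherwise.
\end{proof}

\subsection{The Segal-Bargmann transform}
Put $I_s(t)=\sum_mt^m/(m!\,(s)_m)$, summed over all $m$ with $(s)_m\neq0$. This is a polynomial for $s\in-\N$. Otherwise it is the Bessel function ${}_0F_1(s;t)$.

\begin{theorem}
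For $\alpha\in\R$ and $\nu\in\R\setminus\{0\}$, the Riesz superdistribution is given on $\phi=\phi_0+\phi_3x_3+\phi_4x_4+\phi_{34}x_3x_4$ by
\[
R_\lambda(\phi)=4^{\mu+\nu}\int_{\R^2}\big(\phi_0\,r_\mu(x_1)r_\nu(x_2)+2\mu\,\phi_{34}\,r_{\mu+1}(x_1)r_{\nu+1}(x_2)\big)\,dx_1dx_2 .
\]
Formula \eqref{EqIntegral} holds with the kernel
\begin{align*}
\II_\lambda(x,z)&=I_\mu(x_1z_1)I_\nu(x_2z_2)+\frac{x_4\otimes z_3-x_3\otimes z_4}{c_1}\,I_{\mu+1}(x_1z_1)I_{\nu+1}(x_2z_2)\\
&\quad+\frac{\omega(x)\otimes\omega(z)}{c_2}\,I_{\mu+2}(x_1z_1)I_{\nu+2}(x_2z_2),
\end{align*}
where a term with denominator zero is omitted.
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{ThRiesz} we have $\Delta(y)=(y_1/4)^{-\mu}(y_2/4)^{-\nu}$. The formulas for $\B_1$ and $\B_2$ give $\Phi_y(1)=\Delta(y)$, $\Phi_y(x_3)=\Phi_y(x_4)=0$ and $\Phi_y(x_3x_4)=2\mu\Delta(y)/(y_1y_2)$. Inverting the Laplace transform gives $R_\lambda$. By Proposition \ref{PropNorms}, the homogeneous components of the displayed kernel are reproducing. They also satisfy \eqref{EqGrowth}, and these are the only properties used in Theorem \ref{ThSB}.
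\end{proof}

For the representation of \cite{BC1} with $\lambda=\alpha$ we have $r_\nu=\delta'$ and $r_{\nu+1}=\delta$. The form on its Schr\"odinger model, defined there by transport, is therefore a constant multiple of
\[
\int\big(\partial_2\phi_0(t,0)\,r_{-\alpha}(t)+2\alpha\,\phi_{34}(t,0)\,r_{1-\alpha}(t)\big)\,dt,\qquad\phi=u\bar v .
\]
This integral converges for $\alpha<0$ and is understood by analytic continuation otherwise.

\begin{thebibliography}{99}

\bibitem{Al} A.~Alldridge, \emph{Fr\'echet globalisations of Harish-Chandra supermodules}, Int. Math. Res. Not. (2017).

\bibitem{AS} A.~Alldridge and Z.~Shaikh, \emph{Superbosonisation via Riesz superdistributions}, arXiv:1301.6569.

\bibitem{BC1} S.~Barbier and S.~Claerebout, \emph{A Schr\"odinger model, Fock model and intertwining Segal-Bargmann transform for the exceptional Lie superalgebra $D(2,1;\alpha)$}, J. Lie Theory 31 (2021), 1153--1188, arXiv:2104.00326.

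\bibitem{BC2} S.~Barbier and S.~Claerebout, \emph{A superunitary Fock model of the exceptional Lie supergroup $\mathbb D(2,1;\alpha)$}, arXiv:2301.07982.

\bibitem{BC3} S.~Barbier and S.~Claerebout, \emph{A general approach to constructing minimal representations of Lie supergroups}, arXiv:2303.00378.

\bibitem{BCD} S.~Barbier, S.~Claerebout and H.~De Bie, \emph{A Fock model and the Segal-Bargmann transform for the minimal representation of the orthosymplectic Lie superalgebra $\mathfrak{osp}(m,2|2n)$}, SIGMA 16 (2020), arXiv:2002.12836.

\bibitem{BCo} S.~Barbier and K.~Coulembier, \emph{Polynomial realisations of Lie (super)algebras and Bessel operators}, Int. Math. Res. Not. (2017).

\bibitem{BF} S.~Barbier and J.~Frahm, \emph{A minimal representation of the orthosymplectic Lie supergroup}, Int. Math. Res. Not. (2021).

\bibitem{BGKKS} J.~Bernstein, P.~Ganguly, B.~Kr\"otz, J.~Kuit and E.~Sayag, \emph{Sobolev gap of Harish-Chandra modules}, arXiv:2510.09370.

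\bibitem{BK} J.~Bernstein and B.~Kr\"otz, \emph{Smooth Fr\'echet globalizations of Harish-Chandra modules}, Israel J. Math. 199 (2014), arXiv:0812.1684.

\bibitem{CW} S.-J.~Cheng and W.~Wang, \emph{Character formulae in category $\mathcal O$ for exceptional Lie superalgebras $D(2|1;\zeta)$}, arXiv:1704.00846.

\bibitem{Cl} S.~Claerebout, \emph{Minimal representations of the metaplectic Lie supergroup and the super Segal-Bargmann transform}, arXiv:2309.09693.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{dGM} A.~de Goursac and J.-P.~Michel, \emph{Superunitary representations of Heisenberg supergroups}, arXiv:1601.07387.

\bibitem{He} E.~Heinz, \emph{Beitr\"age zur St\"orungstheorie der Spektralzerlegung}, Math. Ann. 123 (1951).

\bibitem{HKMO} J.~Hilgert, T.~Kobayashi, J.~M\"ollers and B.~{\O}rsted, \emph{Fock model and Segal-Bargmann transform for minimal representations of Hermitian Lie groups}, J. Funct. Anal. 263 (2012), arXiv:1203.5462.

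\bibitem{HN} J.~Hilgert and K.-H.~Neeb, \emph{Vector valued Riesz distributions on Euclidean Jordan algebras}, J. Geom. Anal. 11 (2001).

\bibitem{Mo} J.~M\"ollers, \emph{A geometric quantization of the Kostant-Sekiguchi correspondence for scalar type unitary highest weight representations}, Doc. Math. 18 (2013), arXiv:1205.5171.

\bibitem{NS} K.-H.~Neeb and H.~Salmasian, \emph{Lie supergroups, unitary representations, and invariant cones}, in Supersymmetry in mathematics and physics, Lecture Notes in Math. 2027, Springer, 2011.

\bibitem{Pe} A.~J.~Penico, \emph{The Wedderburn principal theorem for Jordan algebras}, Trans. Amer. Math. Soc. 70 (1951).

\bibitem{SSS} S.~Sahi, H.~Salmasian and V.~Serganova, \emph{The Capelli eigenvalue problem for Lie superalgebras}, Math. Z. 294 (2020).

\bibitem{Sa} I.~Satake, \emph{Algebraic structures of symmetric domains}, Iwanami Shoten and Princeton University Press, 1980.

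\bibitem{VR} M.~Vergne and H.~Rossi, \emph{Analytic continuation of the holomorphic discrete series of a semi-simple Lie group}, Acta Math. 136 (1976).

\bibitem{Vl} V.~S.~Vladimirov, \emph{Methods of the theory of generalized functions}, Taylor \& Francis, 2002.

\end{thebibliography}

\end{document}
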